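\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Borel summation of the heat kernel expansion by Cauchy's inequality.
The scalar potential case\thanks{\textbf{Keywords:} heat kernel, asymptotic
expansion, Borel summation, Appell transform, Poisson formula;
\textbf{A.M.S. subject classification:} 35K08, 30E15, 35C20.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Harg\'e's theorems on the Borel summability of the
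small time expansion of the heat kernel of $-\Delta+V(x)$, in the free and
harmonic cases, and of his Poisson formula on the torus. The kernel is expanded
in damped plane waves, and Cauchy's inequality is applied to each wave on one
circle. The Gaussian moment assumed of the Fourier transform of the
perturbation is weakened to exponential moments.
\end{abstract}

\section{Introduction}

Fix $\nu\geq1$ and a potential $V$ on $\R^\nu$ whose values are square
matrices. The heat kernel $u$ of $-\partial_x^2+V(x)$ has the
Minakshisundaram--Pleijel expansion
\begin{equation}\label{MP}
u(t,x,y)\sim(4\pi t)^{-\nu/2}e^{-\frac{(x-y)^2}{4t}}
\bigl(\one+a_1(x,y)t+a_2(x,y)t^2+\cdots\bigr),\qquad t\to0^+ .
\end{equation}
This series usually diverges. Harg\'e [Ha1] showed that it still determines
$u$, by Borel summation, when
\[
V(x)=\frac{\omega^2}{4}x^2-c(x),\qquad
c(x)=\int_{\R^\nu}e^{ix\cdot\xi}\,d\mu(\xi),\qquad \omega\in\R\cup i\R,
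\]
and the matrix-valued measure $\mu$ satisfies, for some $\varepsilon>0$,
\begin{equation}\label{gauss}
\int_{\R^\nu}e^{\varepsilon\xi^2}\,d|\mu|(\xi)<\infty .
\end{equation}
In the free case $\omega=0$ he proved that the Borel transform is entire, gave
an explicit bound for it, and deduced a Poisson formula on the torus. In the
harmonic case he bounded the remainders of (\ref{MP}) uniformly on a half-disk.
We reprove these three results. Throughout the paper we assume only that
\begin{equation}\label{mom}
m(a):=\int_{\R^\nu}e^{a|\xi|}\,d|\mu|(\xi)<\infty\qquad\text{for every }a\geq0,
\end{equation}
which follows from (\ref{gauss}).

The argument of [Ha1] rests on an explicit series, the deformation formula,
whose $n$-th term contains an $n\times n$ deformation matrix. This matrix is
controlled by spectral theory in Sobolev spaces and a lemma on univalent
functions. The free case is then treated with Bessel functions. The harmonic
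case requires, for each order of the remainder, a splitting of a double series
into three parts. The method was carried over to vector potentials in [Ha2], to
other complex directions in [Ha4], and to gradient diffusions by Albeverio and
Smii [A-S]. On analytic manifolds, Li, Li and Tang [L-L-T] obtain local Gevrey
estimates for the expansion. We know of no earlier proof of Harg\'e's theorems
by a simpler route than his.

Our proof has two steps. First, a change of variables removes the drift from
the conjugate heat equation, which is then solved by damped plane waves. The
damping exponent comes out as the integral of a square. In the free case there
is therefore nothing to prove about its sign, and in the harmonic case one
integration by parts is enough. Second, we apply Cauchy's inequality to each
wave on a circle adapted to its frequencies. One choice of circle gives the
bound on the Borel transform, and another gives all the remainder estimates at
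once. We need no deformation matrix, no special function and no splitting of
the series.

Several ingredients are known. The series we reach is the deformation formula
in another form, and expansions of this kind go back to It\^o [It] and to
Albeverio and H{\o}egh-Krohn [A-H]. The change of variables is that of the
Appell, or lens, transform [Ap, Ni]. An integral formula for the deformation
matrix, equivalent to our definition of the exponent, is in [Ha3, Section 2],
and the boundary value problem (\ref{bvp}) occurs in [Ha1, Proposition 4.3].
Lemma \ref{borel} takes the place of a classical inequality for Bessel
functions [Wa, \S3.31]. The use of the maximum principle in Lemma \ref{taylor}
follows [Ha1, Lemma 4.11]; what changes is that our disk depends on the wave.
No result of [Ha1]--[Ha4] is used in the proofs.

Section 2 fixes the notation. The results are stated in Section 3 and proved in
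Section 4. The Appendix contains the standard facts that identify our solution
with the heat kernel.

\section{Preliminaries}

Put $\C^+:=\{\re t>0\}$, $D_T:=\{|t|<T\}$, $D_T^+:=D_T\cap\C^+$ and
\[
S_\kappa:=\{\tau\in\C:\ |\im\tau^{1/2}|^2<\kappa\}.
\]
The parabolic domain $S_\kappa$ contains the set $\tilde S_\kappa$ of points at
distance less than $\kappa$ from $[0,+\infty[$. For $x,y\in\C^\nu$ we write
$x\cdot y:=\sum x_jy_j$, $x^2:=x\cdot x$ and $|x|^2:=x\cdot\bar x$. Matrices
carry a submultiplicative norm with $|\one|=1$, and $|\mu|$ is the total
variation of $\mu$.

The Borel transform of a series $\sum f_rt^r$ is
$\hat f(\tau):=\sum f_r\tau^r/r!$, and the Laplace transform of $\hat f$ is
$\int_0^\infty\hat f(\tau)e^{-\tau/t}\,d\tau/t$. If $f=\sum f_rt^r$ is entire,
termwise integration shows that $f$ is the Laplace transform of $\hat f$ on
$\C^+$. For divergent series we have Nevanlinna's theorem [So].

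\begin{theorem}\label{nev}
Let $\kappa,T>0$. Suppose that $f$ is analytic for $\re(1/t)>1/T$ and satisfies
there
\begin{equation}\label{gev}
\Bigl|f(t)-\sum_{l<r}f_lt^l\Bigr|\leq K\frac{r!}{\kappa^r}|t|^r\qquad(r\geq0).
\end{equation}
Then $\hat f$ extends analytically to $\tilde S_\kappa$ and $f$ is its Laplace
transform. Conversely, if $\hat f$ is analytic and $O(e^{|\tau|/T})$ on
$\tilde S_\kappa$, its Laplace transform satisfies (\ref{gev}) with
$f_l=\hat f^{(l)}(0)$, for any smaller values of $\kappa$ and $T$ and a
suitable $K$.
\end{theorem}

In this situation the series is called Borel summable, with Borel sum $f$, and
$\hat f$ is also called the Borel transform of $f$.

Let $\alpha(t):=\operatorname{ch}(\omega t)$ and
$\beta(t):=\operatorname{sh}(\omega t)/\omega$, with $\beta(t)=t$ and
$\pi/|\omega|=\infty$ if $\omega=0$. Then $\beta'=\alpha$,
$\alpha'=\omega^2\beta$ and $\alpha^2-\omega^2\beta^2=1$. The function
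$\beta(t)/t$ has no zero for $|\omega t|<\pi$. We study the problem
\begin{equation}\label{heat}
\partial_tu=\Bigl(\partial_x^2-\frac{\omega^2}{4}x^2+c(x)\Bigr)u,\qquad
u|_{t=0^+}=\delta_{x=y}\one .
\end{equation}
For $c=0$ it is solved by Mehler's kernel
\[
u_\omega:=(4\pi\beta(t))^{-\nu/2}
\exp\Bigl(-\frac{\alpha(t)(x^2+y^2)-2x\cdot y}{4\beta(t)}\Bigr),
\qquad u_0=(4\pi t)^{-\nu/2}e^{-\frac{(x-y)^2}{4t}} .
\]
As in [Ha1], the initial condition is imposed on $v:=u/u_\omega$. Precisely,
for real $y$ we ask that $v$ be bounded on $]0,T]\times\R^\nu$ whenever
$T<\pi/|\omega|$, and that $v\to\one$ uniformly in $x\in\R^\nu$ as $t\to0^+$.
There is at most one such solution (see the Appendix). At complex points, $u$
and $v$ denote analytic continuations.

\section{Main results}

We begin with the free case, which is Theorem 3.1 of [Ha1].

\begin{theorem}\label{free}
Let $\omega=0$ and let $u=u_0v$ be the solution of (\ref{heat}). Then $v$ has a
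Borel transform $\hat v$ with respect to $t$, analytic on $\C^{1+2\nu}$, and
$v$ is the Laplace transform of $\hat v$ on $\C^+\times\C^{2\nu}$. Let
$\kappa,R>0$ and $A:=m(R+2\kappa^{1/2})$. For $\tau\in S_\kappa$, $|\im x|<R$
and $|\im y|<R$,
\begin{equation}\label{bound}
|\hat v(\tau,x,y)|\leq\exp\bigl(2A^{1/2}|\tau|^{1/2}\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Assume (\ref{gauss}). Since
$2\kappa^{1/2}|\xi|\leq\frac{2\kappa}{\varepsilon}+\frac{\varepsilon}{2}\xi^2$,
(\ref{bound}) gives $|\hat v|\leq\exp(C|\tau|^{1/2})$ with the constant of
[Ha1],
\[
C=2\Bigl(\int_{\R^\nu}\exp\Bigl(\frac{2\kappa}{\varepsilon}
+\frac{\varepsilon}{2}\xi^2+R|\xi|\Bigr)\,d|\mu|(\xi)\Bigr)^{1/2}.
\]
\end{remark}

The Poisson formula [Ha1, Corollary 3.3] follows.

\begin{corollary}\label{torus}
Let $c(x)=\sum_{q\in\Z^\nu}c_qe^{2i\pi q\cdot x}$, where the $d\times d$
matrices $c_q$ satisfy $c_{-q}=c_q^*$ and $\sum e^{a|q|}|c_q|<\infty$ for every
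$a$. Let $\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues of
$H:=-\partial_x^2-c(x)$ on $L^2((\R/\Z)^\nu,\C^d)$. There are entire functions
$\hat w(q,\cdot)$ such that, for $t\in\C^+$,
\begin{equation}\label{poisson}
\sum_{n\geq1}e^{-\lambda_nt}=(4\pi t)^{-\nu/2}\sum_{q\in\Z^\nu}
e^{-\frac{q^2}{4t}}\int_0^\infty e^{-\tau/t}\,\hat w(q,\tau)\,\frac{d\tau}{t}.
\end{equation}
For every $\kappa>0$ there is a constant $C$, independent of $q$, such that
$|\hat w(q,\tau)|\leq d\exp(C|\tau|^{1/2})$ on $S_\kappa$.
\end{corollary}

Next comes the harmonic case, which is Theorem 3.5 of [Ha1].

\begin{theorem}\label{harm}
Let $\omega\in\R\cup i\R$, let $0<T<\pi/|\omega|$ and let $u$ be the solution
of (\ref{heat}). There are functions $a_0=\one,a_1,a_2,\ldots$ analytic on
$\C^{2\nu}$ and $R_0,R_1,\ldots$ analytic on $D_T^+\times\C^{2\nu}$ such that,
for every $r\geq0$,
\[
u=u_0\Bigl(\sum_{l<r}a_l(x,y)t^l+R_r(t,x,y)\Bigr).
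\]
For all $R,\kappa>0$ there is $K>0$ such that, for $r\geq0$, $t\in D_T^+$,
$|x|<R$ and $|y|<R$,
\begin{equation}\label{rem}
|R_r(t,x,y)|\leq K\frac{r!}{\kappa^r}|t|^r .
\end{equation}
\end{theorem}

\begin{remark}
By Theorem \ref{nev}, $u/u_0$ is the Borel sum of its expansion. In [Ha1],
(\ref{rem}) is obtained for some $T$ and some $\kappa$. Here $\kappa$ is
arbitrary, so the Borel transform is entire in the harmonic case too.
\end{remark}

\section{Proof of the theorems}

We write $v$ as an integral of scalar functions $F$, the waves. They are
defined in Section 4.1 and the formula is derived in Section 4.2. Each theorem
then reduces to an estimate on a single wave.

\subsection{The waves}

Let $\Gamma$ be the set of all finite sequences
$(\theta_1,\xi_1),\ldots,(\theta_n,\xi_n)$ with $n\geq0$,
$0<\theta_1<\cdots<\theta_n<1$ and $\xi_j\in\R^\nu$. On $\Gamma$ we put
\[
d\Pi:=d\mu(\xi_n)\cdots d\mu(\xi_1)\,d\theta_1\cdots d\theta_n,\qquad
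L:=|\xi_1|+\cdots+|\xi_n|,
\]
the empty sequence having mass $\one$. The simplex has volume $1/n!$, so for
$a,b\geq0$
\begin{equation}\label{sum}
\int_\Gamma b^ne^{aL}\,d|\Pi|\leq\sum_{n\geq0}\frac{(b\,m(a))^n}{n!}
=e^{b\,m(a)} .
\end{equation}
For $t\in\C$ with $|\omega t|<\pi$, $x,y\in\C^\nu$ and $0<\theta\leq1$, let
\[
z(\theta):=\alpha(\theta t)y+\frac{\beta(\theta t)}{\beta(t)}
\bigl(x-\alpha(t)y\bigr),\qquad
\eta(\theta):=\sum_{\theta_j<\theta}
\frac{\beta(\theta_jt)}{\beta(\theta t)}\,\xi_j .
\]
The damping exponent and the wave attached to a point of $\Gamma$ are
\[
Q:=t\int_0^1\eta(\theta)^2\,d\theta,\qquad
F:=t^n\exp\Bigl(i\sum_{j=1}^n\xi_j\cdot z(\theta_j)-Q\Bigr).
\]
If $\omega=0$, then $\eta$ is real, independent of $t$ and bounded by $L$.
Hence in the free case
\begin{equation}\label{B}
z(\theta)=y+\theta(x-y),\qquad Q=Bt\quad\text{with}\quad0\leq B\leq L^2 .
\end{equation}

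The rest of this subsection serves only for Theorem \ref{harm}. The quotients
$\beta(\lambda t)/\beta(t)$, $0\leq\lambda\leq1$, are analytic for
$|\omega t|<\pi$ and uniformly bounded for $|t|\leq T<\pi/|\omega|$. So $F$ is
analytic in $(t,x,y)$, and there is a constant $N=N(\omega,T,R)$ such that
\begin{equation}\label{N}
|z(\theta)|\leq N,\qquad|Q|\leq N|t|L^2\qquad
\text{for }|t|\leq T,\ |x|<R,\ |y|<R .
\end{equation}

\begin{lemma}\label{sign}
If $\re t>0$ and $|\omega t|<\pi$, then $\re Q\geq0$.
\end{lemma}

\begin{proof}
Let $\phi(\theta):=\beta(\theta t)$ and
$h(\theta):=\phi(\theta)\int_\theta^1\eta/\phi$. Since $\eta$ vanishes near
$0$, $h$ is continuous and piecewise smooth on $[0,1]$. Expanding one of the
two factors $\eta$ in $Q$ gives $Q=t\sum\xi_j\cdot h(\theta_j)$. Differentiate
the identity $\phi h'-\phi'h=-\sum_{\theta_j<\theta}\phi(\theta_j)\xi_j$ and
use $\phi''=\omega^2t^2\phi$. This yields
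\begin{equation}\label{bvp}
-h''+\omega^2t^2h=\sum_j\xi_j\delta_{\theta_j},\qquad h(0)=h(1)=0 .
\end{equation}
Multiply by $\bar t\,\bar h$ and integrate. As the $\xi_j$ are real, we get
$\bar Q=\bar t\int|h'|^2+t\,\omega^2|t|^2\int|h|^2$. Since $\omega^2$ is real
and $\int|h'|^2\geq\pi^2\int|h|^2$ by Wirtinger's inequality,
\[
\re Q\geq\re t\,\bigl(\pi^2-|\omega t|^2\bigr)\int_0^1|h|^2\geq0 .\qedhere
\]
\end{proof}

\subsection{The plane wave expansion}

\begin{proposition}\label{formula}
For $0<t<\pi/|\omega|$ and $x,y\in\R^\nu$, the solution of (\ref{heat}) is
$u=u_\omega v$ with $v=\int_\Gamma F\,d\Pi$.
\end{proposition}

\begin{proof}
Here $z$ and $\eta$ are real, so $|F|\leq t^n$. By (\ref{sum}) the integral
converges and $|v-\one|\leq e^{t\,m(0)}-1$, which is the initial condition.

Since $2\partial_xu_\omega=-\beta^{-1}(\alpha x-y)u_\omega$, the equation for
$v$ is
\[
\partial_tv+\beta^{-1}(\alpha x-y)\cdot\partial_xv=\partial_x^2v+c(x)v .
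\]
Substitute $x=\alpha(t)y+\beta(t)p$ and write $W(t,p)$ for $v$. At fixed $p$ we
have $dx/dt=\omega^2\beta y+\alpha p=\beta^{-1}(\alpha x-y)$. The drift
therefore disappears, and the equation becomes
\begin{equation}\label{W}
\partial_tW=\beta(t)^{-2}\partial_p^2W+c\bigl(\alpha(t)y+\beta(t)p\bigr)W .
\end{equation}
In (\ref{W}) the first term damps a plane wave $e^{ik\cdot p}$ at the rate
$k^2/\beta^2$, and the second shifts its frequency by $\beta\xi$. The integral
records these two effects. Indeed, with $s_j=\theta_jt$ and
$k(s):=\sum_{s_j<s}\beta(s_j)\xi_j$, it reads $W=\sum_{n\geq0}W_n$, where
\begin{align*}
W_n&=\int_{0<s_1<\cdots<s_n<t}\int E_n\,d\mu(\xi_n)\cdots d\mu(\xi_1)\,
ds_1\cdots ds_n,\\
E_n&=\exp\Bigl(i\sum_j\xi_j\cdot\bigl(\alpha(s_j)y+\beta(s_j)p\bigr)
-\int_0^t\frac{k(s)^2}{\beta(s)^2}\,ds\Bigr).
\end{align*}
For $t>s_n$, $E_n$ is a plane wave in $p$ of frequency $k(t)$, so
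$\partial_tE_n=\beta^{-2}\partial_p^2E_n$. For $s_n=t$ it equals
$e^{i\xi_n\cdot x}E_{n-1}$. Hence
\[
\partial_tW_n=\beta^{-2}\partial_p^2W_n+c(x)W_{n-1}\quad(n\geq1),
\qquad W_0=\one,
\]
and summation gives (\ref{W}). The derivatives of $E_n$ used here are
$O(1+L^2)$, locally uniformly in $t$, so (\ref{sum}) justifies differentiating
under the integrals and the sum.
\end{proof}

\subsection{Proof of Theorem \ref{free} and Corollary \ref{torus}}

\begin{lemma}\label{borel}
Let $f(t)=t^ne^{-Bt}$ with $n\geq0$ and $B\geq0$. For all $A>0$ and
$\tau\in\C$,
\[
|\hat f(\tau)|\leq(|\tau|/A)^{n/2}
\exp\bigl((A|\tau|)^{1/2}+2B^{1/2}|\im\tau^{1/2}|\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $\tau\neq0$. The number $\hat f(\tau)$ is the constant term of
the Laurent series of $f(t)e^{\tau/t}$, hence the mean of this function on any
circle centred at $0$. Take the circle
$t=\tau^{1/2}e^{i\varphi}(A+B)^{-1/2}$, $\varphi\in\R$. On it,
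$|t|\leq(|\tau|/A)^{1/2}$ and
\[
\frac{\tau}{t}-Bt
=\tau^{1/2}\,\frac{Ae^{-i\varphi}-2iB\sin\varphi}{(A+B)^{1/2}} .
\]
The real part of this is at most $(A|\tau|)^{1/2}+2B^{1/2}|\im\tau^{1/2}|$.
\end{proof}

We now prove Theorem \ref{free}. The case $\mu=0$ is trivial, so let
$A=m(R+2\kappa^{1/2})>0$. By (\ref{B}), $F$ is $t^ne^{-Bt}$ times a factor
independent of $t$, of modulus at most $e^{RL}$ when $|\im x|,|\im y|<R$. Since
$B^{1/2}\leq L$, Lemma \ref{borel} gives, for $\tau\in S_\kappa$,
\begin{equation}\label{Fhat}
|\hat F|\leq e^{(A|\tau|)^{1/2}}\,(|\tau|/A)^{n/2}\,e^{(R+2\kappa^{1/2})L}.
\end{equation}
By (\ref{sum}),
\[
\int_\Gamma|\hat F|\,d|\Pi|\leq e^{(A|\tau|)^{1/2}}\,e^{(|\tau|/A)^{1/2}A}
=e^{2(A|\tau|)^{1/2}} .
\]
Thus $\hat v:=\int_\Gamma\hat F\,d\Pi$ satisfies (\ref{bound}). Each $\hat F$
is entire, and (\ref{Fhat}) gives an integrable majorant for $|\tau|<\kappa$,
$|\im x|,|\im y|<R$. As $\kappa$ and $R$ are arbitrary, $\hat v$ is analytic on
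$\C^{1+2\nu}$. Its Laplace transform is analytic on $\C^+\times\C^{2\nu}$. By
Fubini's theorem this transform equals $\int_\Gamma F\,d\Pi$, which is $v$ by
Proposition \ref{formula}. Finally, (\ref{bound}) and Theorem \ref{nev} show
that $\hat v$ is the Borel transform of $v$. \qed

\medskip
For Corollary \ref{torus}, take $\mu=\sum c_q\delta_{2\pi q}$. The method of
images (see the Appendix) gives, for $t>0$,
\begin{equation}\label{images}
\sum_{n\geq1}e^{-\lambda_nt}
=\sum_{q\in\Z^\nu}\int_{[0,1]^\nu}\Tr u(t,x,x+q)\,dx .
\end{equation}
Set $\hat w(q,\tau):=\int_{[0,1]^\nu}\Tr\hat v(\tau,x,x+q)\,dx$. The bound on
$\hat w$ follows from (\ref{bound}) with $R=1$, since $|\Tr X|\leq d|X|$ for
every matrix $X$. Then (\ref{images}) is (\ref{poisson}) for $t>0$, and both
sides of (\ref{poisson}) are analytic on $\C^+$. \qed

\subsection{Proof of Theorem \ref{harm}}

\begin{lemma}\label{taylor}
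Let $0<\delta\leq T$ and let $f=\sum f_lt^l$ be analytic near $\overline{D_T}$,
with $|f|\leq M$ on $D_T^+\cup\overline{D_\delta}$. Then
$|f_l|\leq M\delta^{-l}$ and, on the same set,
\[
\Bigl|f(t)-\sum_{l<r}f_lt^l\Bigr|\leq(r+1)M\delta^{-r}|t|^r\qquad(r\geq0).
\]
\end{lemma}

\begin{proof}
The first bound is Cauchy's inequality. Where $|t|\geq\delta$, each of the
$r+1$ terms on the left is at most $M(|t|/\delta)^r$. The estimate extends to
$|t|<\delta$ by the maximum principle, applied to the remainder divided by
$t^r$.
\end{proof}

We now prove Theorem \ref{harm}. Since $\alpha(t)$ and $\beta(t)/t$ are both
$1+O(t^2)$, the function $g:=u_\omega/u_0$ is analytic on
$\{|\omega t|<\pi\}\times\C^{2\nu}$ and equals $1$ at $t=0$. Fix $R,\kappa>0$,
let $|x|,|y|<R$, and enlarge $N$ in (\ref{N}) so that $|g|\leq N$ for
$|t|\leq T$. We apply Lemma \ref{taylor} to $f:=gF$ with
\[
\delta:=\Bigl(\frac1T+\frac L\kappa\Bigr)^{-1}.
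\]
On $D_T^+$ we have $\re Q\geq0$ by Lemma \ref{sign}. On $\overline{D_\delta}$
we have $|Q|\leq N\delta L^2\leq N\kappa L$. So we may take
$M=NT^ne^{N(1+\kappa)L}$. Moreover
\[
(r+1)\delta^{-r}\leq\Bigl(\frac2\delta\Bigr)^r
=\frac{(2\kappa/T+2L)^r}{\kappa^r}
\leq\frac{r!}{\kappa^r}\,e^{2\kappa/T+2L}.
\]
With $a:=N(1+\kappa)+2$, it follows that for $t\in D_T^+$
\[
|f_r|\ \text{ and }\ |t|^{-r}\Bigl|f(t)-\sum_{l<r}f_lt^l\Bigr|\quad
\text{are at most}\quad Ne^{2\kappa/T}\,T^ne^{aL}\,\frac{r!}{\kappa^r}.
\]
By (\ref{sum}) this majorant is integrable on $\Gamma$. As $R$ is arbitrary,
the functions
\[
a_l:=\int_\Gamma f_l\,d\Pi,\qquad
R_r:=\int_\Gamma\Bigl(f(t)-\sum_{l<r}f_lt^l\Bigr)d\Pi
\]
are analytic on $\C^{2\nu}$ and on $D_T^+\times\C^{2\nu}$ respectively, and
(\ref{rem}) holds with $K=N\exp(2\kappa/T+T\,m(a))$. Proposition \ref{formula}
gives $u/u_0=\int_\Gamma f\,d\Pi=\sum_{l<r}a_lt^l+R_r$. Only the empty sequence
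contributes to $a_0$, so $a_0=\one$. \qed

\section{Appendix}

We justify the uniqueness assertion of Section 2 and formula (\ref{images}).
Let $U$ be a bounded classical solution of
$\partial_tU=\sigma(t)\partial^2U+bU$ on $]0,T]\times\R^\nu$. Here $\sigma>0$
and the matrix $b$ are continuous, and $|b|\leq m(0)$. Suppose that
$\|U(t)\|_\infty\to0$ as $t\to0^+$. The heat flow is a contraction in the
supremum norm, so Duhamel's formula gives, for $0<t_0<t\leq T$,
\[
\|U(t)\|_\infty\leq\|U(t_0)\|_\infty+m(0)\int_{t_0}^t\|U(s)\|_\infty\,ds .
\]
Gronwall's lemma and the limit $t_0\to0$ show that $U=0$.

Applied to the difference of two solutions of (\ref{W}), this proves the
uniqueness of $u$. For real $\omega$, $u$ is the kernel of the semigroup
generated by $\partial_x^2-V$. Indeed, $u_\omega$ is then a positive semigroup
kernel, so the $n$-th term of the Dyson series in $c$ has a kernel bounded by
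$u_\omega\,(t\,m(0))^n/n!$. The sum therefore meets the conditions of
Section 2.

Now let $\omega=0$, let $c$ be as in Corollary \ref{torus}, and let
$H\psi=\lambda\psi$ with $\psi$ periodic. By Theorem \ref{free} and Cauchy's
inequality, $v$ and its derivatives are bounded for real $x,y$, locally
uniformly in $t>0$. The argument above, with $\sigma=1$ and $b=c$, thus applies
to
\[
U(t,x):=\int_{\R^\nu}u(t,x,y)\psi(y)\,dy-e^{-\lambda t}\psi(x),
\]
and $U=0$. Hence the continuous kernel $\sum_qu(t,x,y+q)$ acts on an
orthonormal basis of eigenfunctions as the positive operator $e^{-tH}$ does.
Mercer's theorem gives (\ref{images}).

\bigskip
\noindent REFERENCES
\medskip

[A-H] S. Albeverio, R. H{\o}egh-Krohn, Mathematical Theory of Feynman Path
Integrals, Lecture Notes in Mathematics \textbf{523} (1976).

[A-S] S. Albeverio, B. Smii, Borel summation of the small time expansion of
some SDE's driven by Gaussian white noise, Asymptotic Analysis (2019),
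arXiv:1810.13158.

[Ap] P. Appell, Sur l'\'equation
$\partial^2z/\partial x^2-\partial z/\partial y=0$ et la th\'eorie de la
chaleur, J. Math. Pures Appl. (4) \textbf{8} (1892), 187--216.

[Ha1] T. Harg\'e, Borel summation of the small time expansion of the heat
kernel. The scalar potential case, arXiv:1301.7742 (2013).

[Ha2] T. Harg\'e, Borel summation of the small time expansion of the heat
kernel with a vector potential, arXiv:1302.0604 (2013).

[Ha3] T. Harg\'e, A deformation formula for the heat kernel, arXiv:1302.1810
(2013).

[Ha4] T. Harg\'e, Some remarks on the complex heat kernel on $\C^\nu$ in the
scalar potential case, arXiv:1302.3512 (2013).

[It] K. It\^o, Generalized uniform complex measures in the Hilbertian metric
space with their application to the Feynman integral, Proc. Fifth Berkeley
Symp. Math. Statist. Prob. \textbf{2} (1967), 145--161.

[L-L-T] S. Li, Y. Li, X. Tang, Heat kernel and resurgence, arXiv:2606.21909
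(2026).

[Ni] U. Niederer, The maximal kinematical invariance group of the harmonic
oscillator, Helv. Phys. Acta \textbf{46} (1973), 191--200.

[So] A. D. Sokal, An improvement of Watson's theorem on Borel summability,
J. Math. Phys. \textbf{21} (1980), 261--263.

[Wa] G. N. Watson, A Treatise on the Theory of Bessel Functions, second
edition, Cambridge University Press (1944).

\end{document}
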